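\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A^\infty}
\newcommand{\cH}{\mathcal H^\infty}
\newcommand{\JP}{\operatorname{JP}}
\newcommand{\HCP}{\operatorname{HCP}}
\newcommand{\GMI}{\operatorname{GMI}}
\newcommand{\LS}{\text{\upshape\L S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\capa}{\operatorname{cap}}

\title[A characterization of the Jackson Property]
{A characterization of the Jackson Property of compact sets in the complex plane}
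\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for an arbitrary compact planar set
to admit the Jackson Property $\JP(s)$ of Bialas-Ciez and Eggink. It is a
\L ojasiewicz-Siciak inequality, with the same exponent $s$, for a Green's
function defined by an obstacle problem. We also determine exactly which moduli
of continuity can replace H\"older continuity in their theorem, show that
L-regularity cannot, and find the optimal lower bound for the ordinary Green's
function that follows from $\JP(s)$.
\end{abstract}

\maketitle

\section{Introduction and main result}

Jackson's theorem bounds the error of polynomial approximation on a segment in
terms of the smoothness of the approximated function. Bialas-Ciez and Eggink
\cite{BE} proposed a version of this bound that makes sense on any compact set
in the plane, even a totally disconnected one. It is the assumption under which
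they compare the global and local Markov inequalities (see \cite{BE2}). Our aim
is to describe all the sets on which it holds.

Throughout, $E\subset\C$ is an infinite compact set, and
\[
d(z):=\dist(z,E),\qquad E_\delta:=\{d\le\delta\},\qquad
L(t):=\log\frac et\quad(0<t\le1).
\]
Let $\cP_n$ be the space of polynomials of degree at most $n$, and
$\dist_E(f,\cP_n)$ the distance from $f$ to $\cP_n$ in the supremum norm
$\|\cdot\|_E$. The Jackson norms are
\[
|f|_\ell:=\|f\|_E+\sup_{n\in\N}n^\ell\dist_E(f,\cP_n),\qquad \ell\in\N,
\]
and $s(E)$ is the space of continuous functions on $E$ for which they are all
finite. We write $\cH(E)$ for the functions in $\mathcal C^\infty(\C)$ that are
holomorphic near $E$, and $g_E$ for the Green's function of $E$ with pole at
infinity. The first two definitions are taken from \cite{BE}.

\begin{definition}
Let $s,v\ge1$. The set $E$ admits $\JP(s,v)$ if there is $c\ge1$ such that
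\[
|f_{|E}|_\ell\le\Bigl(\frac{c\ell^v}{\delta^s}\Bigr)^{\ell+c}\|f\|_{E_\delta}
\qquad\text{for all }\ell\in\N,\ \delta\in(0,1],\ f\in\cH(E_\delta).
\]
It admits the \emph{Jackson Property} $\JP(s)$ if it admits $\JP(s,v)$ for some $v$.
\end{definition}

\begin{definition}
The set $E$ admits the \emph{\L ojasiewicz-Siciak inequality} $\LS(s)$ if
$g_E\ge c\,d^s$ on $E_1$ for some $c>0$. It admits the \emph{H\"older Continuity
Property} $\HCP$ if $g_E\le Md^{1/k}$ on $E_1$ for some $M,k\ge1$.
\end{definition}

The main theorem of \cite{BE} consists of the implications
\begin{equation}\label{old}
\LS(s)\text{ and }\HCP\ \Longrightarrow\ \JP(s,1),\qquad\qquad
\JP(s)\ \Longrightarrow\ \LS(s')\text{ for all }s'>s.
\end{equation}
Its authors suspected that $\HCP$ is a stronger assumption than necessary. They
asked whether it can be replaced by the Global Markov Inequality $\GMI$, i.e.\
$\|p'\|_E\le Mn^k\|p\|_E$ for all $p\in\cP_n$, with $M,k$ independent of $n$. The
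answer is yes, because Bialas-Ciez and Pierzcha\l a \cite{BP} recently proved
that $\GMI$ and $\HCP$ are equivalent. Their theorem does not enlarge the class
of sets covered by \eqref{old}, however, and $\JP(s)$ does not force any
continuity of $g_E$ (see Remark~\ref{real}).

The difficulty is that $g_E$ hardly notices a component of very small harmonic
measure, whereas a polynomial may have to spend a whole zero on it. The
following modification of $g_E$ takes this into account.

\begin{definition}
For $\tau\ge0$ let $\cS_\tau(E)$ be the family of continuous functions
$u:\C\setminus E\to[0,\infty)$ such that $u+\tau\log d$ is superharmonic and
$u(z)-\log|z|$ is bounded below near infinity. The \emph{relaxed Green's
function} of $E$ is
\[
g_{E,\tau}(z):=\inf\{u(z):u\in\cS_\tau(E)\},\qquad z\in\C\setminus E.
\]
\end{definition}

Thus $g_{E,0}=g_E$, and $g_{E,\tau}+\tau\log d$ solves an obstacle problem with
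obstacle $\tau\log d$. The function $\log d$ is superharmonic off $E$, being a
minimum of harmonic functions. Hence $\cS_\tau(E)$ grows with $\tau$, and
$g_{E,\tau}$ is nonincreasing in $\tau$. Our main result assumes nothing about
$E$ and loses nothing in the exponent $s$.

\begin{theorem}\label{main}
For any infinite compact set $E\subset\C$ and any $s\ge1$ the following
conditions are equivalent.
\begin{enumerate}
\item[(i)] $E$ admits $\JP(s)$.
\item[(ii)] There are $c>0$, $b\ge0$ such that for all $t\in(0,1]$
\[
g_{E,\tau}\ge\tau\quad\text{on }\{d=t\},\qquad\text{where }\tau=c\,t^sL(t)^{-b}.
\]
\item[(iii)] There are $c>0$, $b\ge0$ such that for all $t\in(0,1]$, with
$\tau=c\,t^sL(t)^{-b}$, one can find a non-polar compact set $F$,
$E\subset F\subset E_{t/2}$, such that $g_F\ge\tau$ on $\{d=t\}$ and the
equilibrium measure of $F$ gives mass at least $\tau$ to each connected
component of $F$.
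\end{enumerate}
\end{theorem}

It is natural to ask whether the ordinary Green's function would do in (ii). It
would not, and the next two theorems give the optimal forms of the two
implications in \eqref{old}. By a \emph{modulus} we mean a continuous, concave,
strictly increasing function $\omega$ on $[0,1]$ with $\omega(0)=0$.

\begin{theorem}\label{modulus}
Let $\sigma\ge s\ge1$, $v\ge1$, and let $\omega$ be a modulus. The following
conditions are equivalent.
\begin{enumerate}
\item[(i)] Every compact set $E$ that admits $\LS(s)$ and satisfies
$g_E\le M\omega(d)$ on $E_1$ for some $M$ admits $\JP(\sigma,v)$.
\item[(ii)] There is $C>0$ such that
$\omega\bigl(\exp(-Cy^{1-\sigma/s}\log^v(1/y))\bigr)\le y$ for all small $y>0$.
\end{enumerate}
Moreover, for each $s\ge1$ there is a polynomially convex, L-regular compact set
that admits $\LS(s)$ and does not admit $\JP(\sigma)$ for any $\sigma$.
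\end{theorem}

We point out three special cases.
\begin{itemize}
\item The modulus $\omega$ can replace $\HCP$ in the implication
$\LS(s)\Rightarrow\JP(s)$ if and only if
$\omega(\delta)\le\exp(-\log^\varepsilon(1/\delta))$ for some $\varepsilon>0$ and
all small $\delta$.
\item For the stronger conclusion $\JP(s,1)$, only H\"older moduli will do.
\item If $\omega(\delta)=\log^{-a}(1/\delta)$ near $0$, where $a>0$, then
$\LS(s)$ implies $\JP(s+s/a)$, and the exponent $s+s/a$ cannot be lowered.
\end{itemize}

\begin{theorem}\label{converse}
Let $s,v\ge1$. If $E$ admits $\JP(s,v)$, then for some $c>0$
\begin{equation}\label{logLS}
g_E\ge c\,d^sL(d)^{1-v}\qquad\text{on }E_1\setminus E.
\end{equation}
If $E$ admits $\HCP$ (equivalently, $\GMI$), then \eqref{logLS} is equivalent to
$\JP(s,v)$. There is a continuum admitting $\JP(s,v)$ for which \eqref{logLS} is
sharp up to the constant. In particular, $\JP(s)$ does not imply $\LS(s)$.
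\end{theorem}

For $v=1$ the first two assertions of Theorem~\ref{converse} are in \cite{BE}.
The sufficiency in Theorem~\ref{modulus} could also be obtained by adapting the
argument given there; the new point is its optimality. Condition (iii) of
Theorem~\ref{main} is related to the rate of convergence in Hilbert's lemniscate
theorem. That rate was studied by Andrievskii \cite{A} for finite unions of
continua, and Bialas-Ciez, Kosek and Stawiska \cite{BKS} obtained related rates
under $\HCP$ and $\LS(s)$.

Section 2 collects the tools we need, and Section 3 proves Theorem~\ref{main}.
In Section 4 we prove Theorems~\ref{modulus} and~\ref{converse}. There we also
solve, for sets without isolated points, the problem posed in
\cite[Remark 4.5]{BE} of deciding when $s(E)$ consists exactly of the
restrictions of $\bar\partial$-flat smooth functions.

\section{Preliminaries and notations}

We put $D:=\diam E$ and write $B(a,r)$ for an open disc. The letters $c,C$ denote
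positive constants which may change from line to line. They may depend on the
set and on the exponents, but not on the points, distances and degrees under
consideration. The symbol $\asymp$ means comparability with such constants.

Let
\[
\Phi_n(z):=\sup\{|p(z)|:p\in\cP_n,\ \|p\|_E\le1\}.
\]
Then $1\le\Phi_n\le\Phi_{n+1}$ and $\Phi_{kn}\ge\Phi_n^k$. We have
$g_E=\sup_n\frac1n\log\Phi_n$, with the conventions that $g_E=0$ on the
polynomial hull of $E$ and that $g_E=+\infty$ off $E$ if $E$ is polar. The set
$E$ is L-regular if $g_E$ is continuous on $\C$. The formula for $g_E$ shows that
for compact sets $F,W$
\begin{equation}\label{comp}
g_F\le g_W+\sup_Wg_F,\qquad\text{and}\qquad g_F\le g_W\ \text{ if }W\subset F.
\end{equation}
For an L-regular set $F$ with equilibrium measure $\mu_F$ we have, on all of $\C$,
\begin{equation}\label{pot}
g_F(z)=\int\log|z-a|\,d\mu_F(a)-\log\capa F.
\end{equation}

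We use the \emph{minimum principle} in the following form
\cite[Section 3.6]{R}. Let $\Omega$ be the complement of a non-polar compact
set. If a function is superharmonic and bounded below on $\Omega$, and has
nonnegative lower limit at every finite boundary point, then it is nonnegative
on $\Omega$.

A continuum $W$ with more than one point satisfies $\capa W\ge\frac14\diam W$
\cite{R} and
\begin{equation}\label{cont}
g_W(z)\le2\Bigl(\frac{\dist(z,W)}{\diam W}\Bigr)^{1/2},\qquad z\in\C.
\end{equation}
Indeed, let $a\in W$, and let $\varphi$ map the unit disc conformally onto the
exterior of $W$ with $\varphi(0)=\infty$. Koebe's growth theorem \cite{Po},
applied to $1/(\varphi-a)$, gives
$|z-a|\ge4\capa W\sinh^2(g_W(z)/2)\ge\capa W\cdot g_W(z)^2$.

For $\zeta\notin E$ put $f_\zeta(z):=1/(\zeta-z)$. By \cite[Lemma 3.1]{BE},
\begin{equation}\label{kernel}
\frac1{(d(\zeta)+D)\,\Phi_{n+1}(\zeta)}\le\dist_E(f_\zeta,\cP_n)
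\le\frac1{d(\zeta)\,\Phi_{n+1}(\zeta)}.
\end{equation}
If $f\in\mathcal C^\infty(\C)$ has compact support and $\bar\partial f=0$ on
$E$, then
\begin{equation}\label{pompeiu}
\dist_E(f,\cP_n)\le\frac1\pi\int_{\C\setminus E}
\frac{|\bar\partial f(\zeta)|}{d(\zeta)\,\Phi_{n+1}(\zeta)}\,dA(\zeta).
\end{equation}
To see this, integrate the Cauchy-Pompeiu formula
$f=-\frac1\pi\int\bar\partial f(\zeta)f_\zeta\,dA(\zeta)$ against a measure on
$E$ of norm at most $1$ that annihilates $\cP_n$. Then use Fubini's theorem,
\eqref{kernel} and the Hahn-Banach theorem.

For $\delta\in(0,1]$ we fix a smooth function $\chi_\delta:\C\to[0,1]$, equal to
$1$ on $E_{\delta/3}$ and supported in $E_\delta$, whose derivatives of order $j$
are bounded by $C_j\delta^{-j}$. Finally, $\cA(E)$ is the closed subspace of the
Fr\'echet space $\mathcal C^\infty(\C)$ formed by the functions $f$ such that
$\bar\partial f$ vanishes on $E$ together with all its derivatives.

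\section{Proof of the main result}

We begin by expressing the Jackson Property through the degree needed to
separate a point from $E$. The following is a variant of
\cite[Proposition 3.5]{BE}.

\begin{proposition}\label{degree}
The set $E$ admits $\JP(s,v)$ if and only if there is $A\ge1$ such that
\begin{equation}\label{sep}
\log\Phi_n(z)\ge L(t)\qquad\text{whenever }t=d(z)\in(0,1]\text{ and }
n\ge At^{-s}L(t)^v.
\end{equation}
In that case, for all $n,\ell\in\N$ and $t=d(z)\in(0,1]$,
\begin{equation}\label{decay}
\frac{n^\ell}{\Phi_n(z)}\le\frac{e^2}{t^2}\Bigl(\frac{2Av^v\ell^v}{t^s}\Bigr)^\ell.
\end{equation}
\end{proposition}

\begin{proof}
Write $L=L(t)$. Assume $\JP(s,v)$ with constant $c$, and let $d(\zeta)=t$. After
a modification near $\zeta$, the function $f_\zeta$ belongs to $\cH(E_{t/2})$,
and $\|f_\zeta\|_{E_{t/2}}\le2/t$. Put $\ell:=\lceil L\rceil$ and
$X:=c\ell^v(2/t)^s$, so that $X\le Ct^{-s}L^v$ and $\log X\le CL$. By
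\eqref{kernel},
\[
\log\Phi_{n+1}(\zeta)\ge\ell\log\frac nX-c\log X-\log\frac{2(1+D)}t
\ge\ell\log\frac nX-CL.
\]
The right side is at least $L$ once $n/X$ exceeds a constant. This gives
\eqref{sep}.

Now assume \eqref{sep}. Put $m:=\lceil At^{-s}L^v\rceil\le2At^{-s}L^v$ and
$x:=nt^s/(2A)$. Then
\[
\log\Phi_n(z)\ge\lfloor n/m\rfloor L\ge xL^{1-v}-L\ge x^{1/v}-2L.
\]
The last step is trivial if $x^{1/v}\le L$, and otherwise
$xL^{1-v}\ge x^{1/v}$. Since $x^\ell\exp(-x^{1/v})\le(v\ell)^{v\ell}$, we obtain
\eqref{decay}. For $f\in\cH(E_\delta)$, the function
$\bar\partial(\chi_\delta f)=f\bar\partial\chi_\delta$ is supported in
$\{\delta/3\le d\le\delta\}$ and bounded by $C\|f\|_{E_\delta}/\delta$. So
\eqref{pompeiu} and \eqref{decay} give
\[
n^\ell\dist_E(f,\cP_n)\le\frac C{\delta^4}
\Bigl(\frac{2\cdot3^sAv^v\ell^v}{\delta^s}\Bigr)^\ell\|f\|_{E_\delta},
\]
which implies $\JP(s,v)$.
\end{proof}

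For $n\ge2$ let $z_1,\dots,z_n\in E$ be Fekete points, i.e.\ points maximizing
$\prod_{j<k}|z_j-z_k|$. Put $w_n(z):=\prod_j(z-z_j)$ and $q_n:=w_n/\|w_n\|_E$.
The first estimate below is of a classical type (cf.\ \cite{S1} and the proof of
\cite[Lemma 3.3]{BE}). It says that a Fekete polynomial yields a competitor in
our obstacle problem.

\begin{lemma}\label{fekete}
For all $z\notin E$ and $n\in\N$,
\begin{gather}
\Phi_n(z)\le\frac{(n+1)D}{d(z)}\,|q_{n+1}(z)|,\label{fek}\\
\log\Phi_{n+1}(z)\ge n\,g_{E,1/n}(z)-\log\frac{(n+1)D}{d(z)}.\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
Let $w=w_{n+1}$. By the extremal property of the nodes, the Lagrange polynomials
$l_j(z)=w(z)/((z-z_j)w'(z_j))$ satisfy $\|l_j\|_E\le1$. Hence
$\|w\|_E\le D|w'(z_j)|$, and so $|l_j(z)|\le D|q_{n+1}(z)|/d(z)$. Since
$\Phi_n\le\sum_j|l_j|$, we get \eqref{fek}.

By \eqref{fek}, the function $u:=\frac1n\log\bigl((n+1)D|q_{n+1}|/d\bigr)$ is
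nonnegative on $\C\setminus E$. Moreover $u+\frac1n\log d$ is harmonic there, and
$u(z)-\log|z|$ is bounded near infinity. Therefore $u\ge g_{E,1/n}$, and
\eqref{lower} follows because $|q_{n+1}|\le\Phi_{n+1}$.
\end{proof}

\begin{corollary}\label{suff}
Let $s,v\ge1$ and $c>0$. Suppose that for all $t\in(0,1]$ we have
$g_{E,\tau}\ge\tau L(t)$ on $\{d=t\}$, where $\tau=c\,t^sL(t)^{-v}$. Then $E$
admits $\JP(s,v)$.
\end{corollary}

\begin{proof}
By monotonicity in $\tau$ we may assume $c\le1$. Let $B\ge1$ and
$n:=\lceil B/\tau\rceil$. Then $n+1\le3B/\tau$, and \eqref{lower} gives
\[
\log\Phi_{n+1}\ge BL(t)-\log B-CL(t)\qquad\text{on }\{d=t\},
\]
with $C$ independent of $B$. For a large constant $B$ this is at least $L(t)$, so
\eqref{sep} holds.
\end{proof}

The next proposition is the key step. The level curve $\{g_F=\kappa\}$ may come
extremely close to $E$, so a uniform bound for $\log d$ on it would be too weak.
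We show that a point of this curve at distance $r$ from $E$ is screened from
$\zeta$ by a level curve of height roughly $\kappa\log(1/r)$. The screens then
provide a superharmonic majorant of $\log(1/d)$ on the curve that is small at
$\zeta$.

\begin{proposition}\label{key}
There is $c_0>0$, depending only on $D$, with the following property. Let
$t=d(\zeta)\in(0,1]$ and $\kappa\in(0,\frac12]$. Let $F$ be a non-polar compact
set with $E\subset F\subset E_{t/2}$. Assume that each component of $F$ has
$\mu_F$-measure at least $\kappa$ and that $g_F(\zeta)\ge2\kappa$. Then
\[
g_{E,\tau}(\zeta)\ge\frac14\,g_F(\zeta)\qquad\text{for }
0\le\tau\le\frac{c_0\kappa}{\log(1/(\kappa t))}.
\]
\end{proposition}

\begin{proof}
Write $g=g_F$, $\mu=\mu_F$ and $\gamma=g(\zeta)$. The set $F$ has finitely many
components, and none is a single point because $\mu$ has no atoms. By
\eqref{comp} and \eqref{cont}, $F$ is L-regular. Put $\Omega:=\{g>\kappa\}$. Then
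$\zeta\in\Omega$, $\overline\Omega\cap F=\emptyset$, and $g$ is harmonic on
$\Omega$.

The closed disc $\Delta$ with centre $\zeta$ and radius $D+2$ contains $E_1$.
Since $\dist(\zeta,F)\ge t/2$, formula \eqref{pot} gives $g\le\gamma+2(D+2)/t$ on
$\Delta$. Put $\lambda_k:=2^k\gamma$, and let $N\ge1$ be the least integer with
$\lambda_N>\gamma+2(D+2)/t$. Then $N\le C\log(1/(\kappa t))$.

For $1\le k\le N$ let $W_k$ be the component of $\{g<\lambda_k\}$ containing
$\zeta$. Note that $\Delta\subset W_N$. Define
\[
Q_k:=\begin{cases}g&\text{on }W_k,\\ \lambda_k&\text{on }\C\setminus W_k,\end{cases}
\qquad\qquad Q:=2\gamma+2\sum_{k=1}^NQ_k.
\]
Each $Q_k$ is continuous, as $g=\lambda_k$ on $\partial W_k$. It is harmonic on
$\Omega\cap W_k$ and attains its maximum at every other point of $\Omega$, so it
is superharmonic on $\Omega$. Thus $Q$ is nonnegative, continuous, and
superharmonic on $\Omega$, and $Q(\zeta)=2\gamma(N+1)$.

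We claim that, with $C_1:=4e^4$,
\begin{equation}\label{claim}
\log d(\eta)\ge-\frac{Q(\eta)}\kappa-\log\frac{C_1}{t\kappa^4}
\qquad\text{for }\eta\in\partial\Omega.
\end{equation}
Put $r:=d(\eta)$ and $R:=t\kappa^2$. The claim is obvious if $r\ge R$, so let
$r<R$. Then $\eta\in\Delta$ and $|\eta-\zeta|\ge t/2$. Let $k$ be the least index
with $\eta\in W_k$. We have $\lambda_k=2\gamma$ if $k=1$, and
$\lambda_k=2Q_{k-1}(\eta)$ otherwise. In both cases $\lambda_k\le Q(\eta)$.

Choose $x\in E$ with $|x-\eta|=r$, and let $F_x$ be the component of $F$
containing $x$. By \eqref{comp} and \eqref{cont},
\[
\kappa=g(\eta)\le g_{F_x}(\eta)\le2(r/\diam F_x)^{1/2}.
\]
So the closed disc with centre $x$ and radius $\rho:=4r/\kappa^2$ contains $F_x$,
and it has $\mu$-measure at least $\kappa$. By \eqref{pot}, the mean value of $g$
on the circle $|z-x|=R$ equals
\[
g(x)+\int\log^+\frac R{|a-x|}\,d\mu(a)\ge\kappa\log\frac R\rho
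=\kappa\log\frac{t\kappa^4}{4r}.
\]
On the other hand, $\overline W_k$ is a continuum of diameter at least $t/2$ on
which $g\le\lambda_k$. Every point of the circle is within $2R$ of
$\eta\in W_k$. By \eqref{comp} and \eqref{cont}, $g\le\lambda_k+4\kappa$ on the
circle. Comparing the two bounds proves \eqref{claim}.

Now take any $u\in\cS_\tau(E)$ and consider
\[
H:=u+\tau\log d-(g-\kappa)+\tau\Bigl(\frac Q\kappa+\log\frac{C_1}{t\kappa^4}\Bigr).
\]
This function is continuous on $\overline\Omega$, superharmonic on $\Omega$ and
bounded below near infinity. By \eqref{claim} it is nonnegative on
$\partial\Omega$. The minimum principle gives $H(\zeta)\ge0$. Using
$\gamma\ge2\kappa$, we get
\[
u(\zeta)\ge\gamma-\kappa-\tau\Bigl(\frac{2\gamma(N+1)}\kappa+\log\frac{C_1}{\kappa^4}\Bigr)
\ge\frac\gamma2-C\tau\,\frac\gamma\kappa\log\frac1{\kappa t},
\]
where $C$ depends only on $D$. It remains to take $c_0:=1/(4C)$.
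\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Throughout, $t\in(0,1]$ and $L=L(t)$.

(i)$\Rightarrow$(iii). Assume $\JP(s,v)$. By Proposition~\ref{degree} there is
$m\le Ct^{-s}L^v$ such that $\log\Phi_m\ge L$ on $\{d=t/2\}$. Put $n:=km+1$ with
$k\in\N$. By \eqref{fek}, on $\{d=t/2\}$ we have
\[
\log|q_n|\ge kL-\log\frac{2nD}t\ge kL-\log k-CL,
\]
with $C$ independent of $k$. Fix $k$, independent of $t$, so large that the right
side is at least $2$. The zeros of $q_n$ lie in $E$, so the minimum principle
yields
\begin{equation}\label{lemn}
\log|q_n|\ge2\quad\text{on }\{d\ge t/2\},\qquad\text{where }n\le Ct^{-s}L^v.
\end{equation}
The lemniscate $F:=\{|q_n|\le1\}$ therefore satisfies $E\subset F\subset E_{t/2}$,
and $g_F=\frac1n\log^+|q_n|\ge2/n$ on $\{d=t\}$. Each component of $F$ contains a
zero of $q_n$, and its $\mu_F$-measure is the number of such zeros divided by
$n$. Thus (iii) holds with $b=v$.

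(iii)$\Rightarrow$(ii). Let $\tau_0=c\,t^sL^{-b}$ and $F$ be as in (iii).
Necessarily $\tau_0\le1$. Apply Proposition~\ref{key} with $\kappa:=\tau_0/2$.
Since $\log(1/(\kappa t))\le CL$, for a small constant $c'>0$ and
$\tau:=c't^sL^{-b-1}$ we obtain $g_{E,\tau}\ge\tau_0/4\ge\tau$ on $\{d=t\}$.

(ii)$\Rightarrow$(i). With $\tau$ as in (ii) and $\tau':=\tau/L$, we have
$g_{E,\tau'}\ge g_{E,\tau}\ge\tau'L$ on $\{d=t\}$. Corollary~\ref{suff} gives
$\JP(s,b+1)$.
\end{proof}

The following consequence is convenient in applications, since it involves only
ordinary Green's functions.

\begin{corollary}\label{thick}
Let $s,v\ge1$ and $c>0$. Suppose that for every $z$ with $t=d(z)\in(0,1]$ there is
$\delta\in(0,1]$ such that
\[
\frac{g_{E_\delta}(z)}{L(\delta)}\ge c\,t^sL(t)^{-v}.
\]
Then $E$ admits $\JP(s,v)$.
\end{corollary}

\begin{proof}
Note that $\delta<t$, because $g_{E_\delta}(z)>0$. The set $E_\delta$ is a union
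of discs of radius $\delta$, hence L-regular. For $u\in\cS_\tau(E)$ apply the
minimum principle to $u+\tau\log(d/\delta)-g_{E_\delta}$ on
$\C\setminus E_\delta$. This gives
\[
g_{E,\tau}(z)\ge g_{E_\delta}(z)-\tau\log(t/\delta)\ge g_{E_\delta}(z)-\tau L(\delta).
\]
For $\tau:=\frac c2t^sL(t)^{-v}$ the right side is at least
$\tau L(\delta)\ge\tau L(t)$, and Corollary~\ref{suff} applies.
\end{proof}

\section{Remarks and additional results}

Both of our counterexamples start from a continuum whose exterior has a corner
of prescribed sharpness.

\begin{lemma}\label{base}
For all $s\ge1$ and $b\ge0$ there is a polynomially convex continuum $K$ such
that, with $d_K:=\dist(\cdot,K)$,
\begin{enumerate}
\item[(a)] $g_K\le Cd_K$ on $\C$, and $g_K\ge c\,d_K^sL(d_K)^{-b}$ on $K_1\setminus K$;
\item[(b)] for every small $t>0$ there is $\zeta$ with $d_K(\zeta)=t$ and
$g_K(\zeta)\le Ct^sL(t)^{-b}$.
\end{enumerate}
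\end{lemma}

\begin{proof}
Define $\psi$ on the unit disc $\mathbb D$ by $\psi(0)=0$ and
\[
\psi'(w)=(1-w)^{1/s-1}\Bigl(b+1+\log\frac2{1-w}\Bigr)^{b/s},
\]
with principal branches. The logarithm has positive real part, and its imaginary
part lies in $(-\frac\pi2,\frac\pi2)$. Hence
\[
|\arg\psi'|\le\Bigl(1-\frac1s\Bigr)\frac\pi2+\frac bs\cdot\frac\pi{2(b+1)}<\frac\pi2.
\]
So $\operatorname{Re}\psi'>0$, and $\psi$ is injective because $\mathbb D$ is
convex. With $x:=1-|w|$ we have $c\le|\psi'(w)|\le Cx^{1/s-1}L(x)^{b/s}$, and the
upper bound is attained up to a constant for $w\in(0,1)$. In particular $\psi$ is
bounded.

Let $K:=\C\setminus\{1/\psi(w):0<|w|<1\}$. This is a polynomially convex
continuum with more than one point, and $g_K(z)=-\log|w|$ for $z=1/\psi(w)$. Let
$|w|\ge\frac12$. Then $g_K(z)\asymp x$. The point $\psi(w)$ and the set
$\partial\psi(\mathbb D)$ lie in a fixed annulus, on which the inversion is
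bi-Lipschitz. Koebe's distortion theorem \cite{Po} thus gives
$d_K(z)\asymp x|\psi'(w)|$. Consequently
\[
cx\le d_K(z)\le Cx^{1/s}L(x)^{b/s},
\]
and the upper bound is attained up to a constant for $w\in[\frac12,1)$. These
inequalities imply $L(x)\asymp L(d_K(z))$ when $d_K(z)\le1$. We obtain (a) for
$|w|\ge\frac12$, and (b) by letting $w\to1$ along the real axis. For
$|w|<\frac12$ both $g_K$ and $d_K$ are bounded away from zero, and $g_K$ grows
logarithmically, so (a) is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $t=d(z)\in(0,1]$. Under $\JP(s,v)$, apply \eqref{sep} with
$n=\lceil At^{-s}L(t)^v\rceil$. This gives $g_E(z)\ge L(t)/n$, which proves
\eqref{logLS}.

Conversely, assume \eqref{logLS} with $c\le1$, and let $g_E\le Md^{1/k}$ on $E_1$.
Put $\gamma:=c\,t^sL(t)^{1-v}$ and $\delta:=(\gamma/2M)^k$. By \eqref{comp},
$g_{E_\delta}(z)\ge\gamma/2$. Since $L(\delta)\le CL(t)$, Corollary~\ref{thick}
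gives $\JP(s,v)$. The equivalence of $\HCP$ and $\GMI$ is
\cite[Theorem 1.4]{BP}.

Finally, take $K$ from Lemma~\ref{base} with $b=v-1$. By (a) and what we have just
proved, $K$ admits $\JP(s,v)$. By (b), the bound \eqref{logLS} is sharp for $K$,
and $\LS(s)$ fails if $v>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modulus}]
(ii)$\Rightarrow$(i). Let $c\,d^s\le g_E\le M\omega(d)$ on $E_1$, and let
$t=d(z)\in(0,1]$. Decreasing $c$, we may assume that (ii) applies to
$y:=c\,t^s/(2M)$. It provides $\delta\in(0,1)$ with $\omega(\delta)\le y$ and
$L(\delta)\le Ct^{s-\sigma}L(t)^v$. By \eqref{comp},
$g_{E_\delta}(z)\ge c\,t^s/2$. Corollary~\ref{thick} gives $\JP(\sigma,v)$.

(i)$\Rightarrow$(ii). Suppose that (ii) fails. We add to a continuum some rings of
tiny discs. They will hardly change the Green's function, but will keep
polynomials of moderate degree small at the centres of the rings. All constants
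below are independent of $j$.

\smallskip
\emph{Step 1: the set.} Since (ii) fails, there are $t_j>0$, with $t_1\le1/10$ as
small as we wish and $t_{j+1}\le t_j/10$, such that the numbers
\[
y_j:=t_j^s,\qquad\rho_j:=\omega^{-1}(y_j),\qquad\Lambda_j:=\log(1/\rho_j)
\]
satisfy $\Lambda_j\ge8^jt_j^{s-\sigma}L(t_j)^v$. Put
$N_j:=\lceil4^{-j}\Lambda_j\rceil$ and $r_j:=t_j/N_j$. Then
\begin{equation}\label{param}
2^jt_j^{s-\sigma}L(t_j)^v\le N_j\le2\cdot4^{-j}\Lambda_j,\qquad
\log\frac{t_j}{\rho_j}\ge\frac{\Lambda_j}2.
\end{equation}
As $2N_j\le\Lambda_j\le e^{\Lambda_j/2}$, we also have $\rho_j\le r_j/2$.

Take $K$ from Lemma~\ref{base} with $b=0$, and choose $\zeta_j$ with
$d_K(\zeta_j)=4t_j$ and $g_K(\zeta_j)\asymp y_j$. By Harnack's inequality,
\begin{equation}\label{harnack}
g_K\asymp y_j\quad\text{on }B(\zeta_j,3t_j).
\end{equation}
The discs $\Delta_j:=\overline{B(\zeta_j,2t_j)}$ are disjoint, since
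$2t_j\le d_K\le6t_j$ on $\Delta_j$. For $1\le k\le N_j$ put
\[
a_{jk}:=\zeta_j+t_je^{2\pi ik/N_j},\qquad U_{jk}:=B(a_{jk},r_j),\qquad
B_{jk}:=\overline{B(a_{jk},\rho_j)}.
\]
Neighbouring centres are at least $4r_j$ apart, so the discs $U_{jk}$ have
disjoint closures, contained in $\Delta_j$. With $j_0$ to be fixed below, define
the compact set
\[
E:=K\cup\bigcup_{j\ge j_0}\bigcup_kB_{jk}.
\]

\emph{Step 2: the inequality $\LS(s)$.} Let $G(z,a)$ be the Green's function of
the complement of $K$ in the Riemann sphere, with pole $a$. For $a=a_{jk}$ and
$z\in\Delta_j$ we have
\begin{equation}\label{G}
\log\frac{t_j}{|z-a|}\le G(z,a)\le\log\frac{80\,t_j}{|z-a|}.
\end{equation}
The left inequality holds because $B(a,t_j)$ misses $K$. For the right one, let
$K'$ be the image of $K$ under $z\mapsto1/(z-a)$, so that
$G(z,a)=g_{K'}(1/(z-a))$. The continuum $K'$ lies in $\{|w|\le1/(3t_j)\}$. It
contains a point of modulus at least $1/(5t_j)$ and a point of modulus at most
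$2/\diam K$. So $\capa K'\ge1/(40t_j)$ if $t_1$ is small. Now use \eqref{pot} and
$|z-a|\le3t_j$.

Put $P_j:=N_j^{-1}\sum_kG(\cdot,a_{jk})$. By \eqref{G} and \eqref{param},
\begin{equation}\label{Plarge}
P_j\ge\frac{\Lambda_j}{2N_j}\ge4^{j-1}\quad\text{on }B_{jk}.
\end{equation}
For $z\in\partial U_{jk}$ we have $w:=(z-\zeta_j)/t_j=e^{2\pi ik/N_j}(1+\xi)$ with
$|\xi|=1/N_j$. The binomial formula gives $|w^{N_j}-1|\ge1-(e-2)>\frac14$. Hence,
by \eqref{G},
\[
P_j(z)\le\log80-N_j^{-1}\log|w^{N_j}-1|\le\log320.
\]
By \eqref{harnack} there is a constant $C_*$ with $y_jP_j\le C_*g_K$ on the
circles $\partial U_{jk}$. Since $P_j$ tends to $0$ at $K$ and is bounded near
infinity, the minimum principle extends this inequality to
$\C\setminus(K\cup\bigcup_kU_{jk})$. Therefore the series in
\[
h:=g_K-\sum_{j\ge j_0}2^{-j}y_jP_j
\]
converges locally uniformly on $\C\setminus E$, and $h$ is harmonic there.

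Fix $j_0$ so large that $2^{1-j_0}C_*\le\frac12$ and that
$g_K\le2^{-j}y_jP_j$ on $B_{jk}$ for all $j\ge j_0$. This is possible by
\eqref{harnack} and \eqref{Plarge}. Then $h\le g_K$, and $h$ has nonpositive upper
limit at every point of $\partial E$. The minimum principle gives $g_E\ge h$ on
$\C\setminus E$, and so
\[
g_E\ge\tfrac12g_K\qquad\text{outside }\bigcup_{j\ge j_0}\bigcup_kU_{jk}.
\]
As $d\le d_K$, this yields $g_E\ge c\,d^s$ on the part of $E_1$ outside these
discs. It also yields $g_E\ge c\,y_j$ on $\partial U_{jk}$. For
$z\in U_{jk}\setminus B_{jk}$, the minimum principle in this annulus and the
concavity of the logarithm give
\[
g_E(z)\ge c\,y_j\frac{\log(|z-a_{jk}|/\rho_j)}{\log(r_j/\rho_j)}
\ge c\,y_j\frac{|z-a_{jk}|-\rho_j}{r_j-\rho_j}
\ge c\,t_j^{s-1}d(z)\ge c\,d(z)^s.
\]
Thus $E$ admits $\LS(s)$. It is polynomially convex, since $g_E>0$ off $E$.

\smallskip
\emph{Step 3: the modulus of continuity.} Let $z\in E_1\setminus E$, put
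$\delta:=d(z)$, and let $x\in E$ be nearest to $z$. If $x\in K$, or if
$x\in B_{jk}$ and $\delta\ge t_j$, then $d_K(z)\le7\delta$. In that case
$g_E(z)\le g_K(z)\le C\delta\le C\omega(\delta)$, by the concavity of $\omega$.

Now let $x\in B_{jk}$ and $\delta<t_j$. By \eqref{harnack},
$g_E\le Cy_j=C\omega(\rho_j)$ on $B(\zeta_j,3t_j)$, and this disc contains $z$.
This settles the case $\delta\ge\rho_j$. If $\delta<\rho_j$, we use that $g_E$
tends to $0$ at $B_{jk}$. The maximum principle in the annulus with centre
$a_{jk}$ and radii $\rho_j$, $2\rho_j$ gives
\[
g_E(z)\le C\omega(\rho_j)\frac{\log(1+\delta/\rho_j)}{\log2}
\le C\omega(\rho_j)\frac\delta{\rho_j}\le C\omega(\delta).
\]
So $g_E\le M\omega(d)$ on $E_1$ for some $M$. In particular $E$ is L-regular.

\smallskip
\emph{Step 4: failure of the Jackson Property.} Let $j\ge j_0$, $p\in\cP_n$ and
$\|p\|_E\le1$. By \eqref{harnack}, $|p|\le e^{Cny_j}$ on $\Delta_j$. Write
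$p(\zeta_j+t_jw)=\sum_mc_mw^m$. Cauchy's inequalities give
$|c_m|\le2^{-m}e^{Cny_j}$. Averaging over the roots of unity, we get
\[
\frac1{N_j}\sum_kp(a_{jk})=p(\zeta_j)+\sum_{m\ge1}c_{mN_j},
\qquad\text{whence}\qquad|p(\zeta_j)|\le1+2^{1-N_j}e^{Cny_j}.
\]
Therefore
\begin{equation}\label{small}
\Phi_n(\zeta_j)\le2\qquad\text{for }n\le cN_j/y_j.
\end{equation}
But $t_j/2\le d(\zeta_j)\le t_j$, and $N_j/y_j\ge2^jt_j^{-\sigma}L(t_j)^v$ by
\eqref{param}. So \eqref{sep}, with $\sigma$ in place of $s$, fails for every
$A$. Thus $E$ does not admit $\JP(\sigma,v)$, and (i) fails.

For the last assertion of the theorem, take a modulus equal to
$1/\log\log(1/\delta)$ near $0$. It violates (ii), and in the construction above
$\Lambda_j=\exp(t_j^{-s})$. Since $4^{-j}\ge t_j$, the numbers $N_j/y_j$ grow
faster than any power of $1/t_j$. By \eqref{small}, condition \eqref{sep} fails
for all exponents.
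\end{proof}

If the value of $s$ is immaterial, the criterion takes a simpler form. The
\L ojasiewicz-Siciak inequality has to survive an exponentially small thickening
of the set. This is also equivalent to a Jackson theorem for smooth functions.

\begin{proposition}\label{qual}
For any infinite compact set $E\subset\C$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $E$ admits $\JP(s)$ for some $s\ge1$.
\item[(ii)] There is $A\ge1$ such that $g_{E_\delta}(z)\ge t^A/A$ whenever
$t=d(z)\in(0,1]$ and $\delta=\exp(-At^{-A})$.
\item[(iii)] $\cA(E)_{|E}\subset s(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(ii)$\Rightarrow$(i). Corollary~\ref{thick} gives $\JP(2A,1)$.

(i)$\Rightarrow$(ii). Let $d(z)=t$, take $q_n$ as in \eqref{lemn}, and put
$a:=\log|q_n(z)|\ge2$. Since the zeros of $q_n$ lie in $E$, we have
$|q_n|\le e^aX$ on $E_1$, where $X:=(1+(D+2)/t)^n$. Hence $|q_n'|\le2e^aX$ on
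$E_{1/2}$. For $\delta\le1/(2e^2X)$ we get
$\|q_n\|_{E_\delta}\le1+e^{a-2}\le e^{a-1}$, and so $g_{E_\delta}(z)\ge1/n$. Both
$n$ and $\log X$ are bounded by a constant times a power of $1/t$. Thus (ii)
holds for large $A$.

(i)$\Rightarrow$(iii). If $f\in\cA(E)$, then Taylor's formula gives
$|\bar\partial(\chi_1f)|\le C_md^m$ for every $m$. Fix $\ell$ and take
$m\ge s\ell+3$. Then \eqref{pompeiu} and \eqref{decay} show that
$|f_{|E}|_\ell<\infty$.

(iii)$\Rightarrow$(i). The seminorms $f\mapsto n\dist_E(f,\cP_n)$ are continuous
and pointwise bounded on $\cA(E)$. By the Banach-Steinhaus theorem, they are all
bounded by a fixed multiple of the $\mathcal C^m$ norm on some disc, for some
$m$. Let $\theta$ be smooth, equal to $1$ near $0$ and supported in
$B(0,\frac12)$. For $d(\zeta)=t\in(0,1]$, the function
$(1-\theta((z-\zeta)/t))f_\zeta(z)$ belongs to $\cA(E)$ and equals $f_\zeta$ on
$E$. Its $\mathcal C^m$ norm is at most $Ct^{-m-1}$. By \eqref{kernel},
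$\Phi_{n+1}(\zeta)\ge cnt^{m+1}$, so \eqref{sep} holds with $s=m+2$ and $v=1$.
\end{proof}

Siciak \cite{S2} proved that $\cA(E)_{|E}=s(E)$ for simply connected H\"older
domains. Gendre \cite{G} proved it under $\HCP$, the \L ojasiewicz-Siciak
inequality and Whitney $1$-regularity. We can now give a necessary and sufficient
condition. The parts of the proof concerning $\GMI$ follow Ple\'sniak's method
\cite{Pl}.

\begin{corollary}\label{flat}
Let $E\subset\C$ be a nonempty compact set without isolated points. Then
$\cA(E)_{|E}=s(E)$ if and only if $E$ admits $\HCP$ and $\LS(s)$ for some $s$.
\end{corollary}

\begin{proof}
Assume $\HCP$ and $\LS(s)$. Theorem~\ref{converse} and Proposition~\ref{qual}
give $\cA(E)_{|E}\subset s(E)$. Moreover $\GMI$ holds, with constants $M,k$ say.
By Taylor's formula, $|p|\le e^M\|p\|_E$ on $E_{n^{-k}}$ for $p\in\cP_n$. Let
$f\in s(E)$, and let $p_n\in\cP_n$ be its best approximants. In the series
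\[
p_1+\sum_{n\ge2}\chi_{n^{-k}}\,(p_n-p_{n-1}),
\]
the derivatives of order $j$ of the $n$-th term are bounded by
$C_jn^{jk}\|p_n-p_{n-1}\|_E$. So the series converges in $\mathcal C^\infty(\C)$.
Its terms are holomorphic near $E$, hence its sum is an extension of $f$ in
$\cA(E)$.

Conversely, assume $\cA(E)_{|E}=s(E)$. Proposition~\ref{qual} and \eqref{logLS}
give $\LS(s)$ for some $s$. The restriction map $\cA(E)\to s(E)$ is a surjection
of Fr\'echet spaces with closed graph, so it is continuous and open. Hence there
are $C,\ell$ such that every nonzero $p\in\cP_n$ agrees on $E$ with some
$f\in\cA(E)$ satisfying
\[
\|\partial f/\partial z\|_E\le C|p_{|E}|_\ell\le C(1+n^\ell)\|p\|_E.
\]
Since $\bar\partial f=0$ on $E$ and $E$ has no isolated points, difference
quotients along $E$ show that $\partial f/\partial z=p'$ on $E$. Thus $E$ admits
$\GMI$, and $\HCP$ follows from \cite{BP}.
\end{proof}

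\begin{remark}\label{real}
Every infinite compact set $E\subset\mathbb R$, polar or not, admits $\JP(1,1)$.
This improves the value $v=6$ stated in \cite[Proposition 4.1]{BE}. Indeed, let
$d(\zeta)=t\in(0,1]$ and $R:=D+2$. The polynomial $(z-\zeta)(z-\bar\zeta)$ maps
$E$ into $[t^2,R^2]$ and $\zeta$ to $0$. Composing it with the Chebyshev
polynomial of degree $m$ of this interval gives
\[
\Phi_{2m}(\zeta)\ge\frac12\Bigl(\frac{R+t}{R-t}\Bigr)^m\ge\frac12e^{2mt/R},
\]
and \eqref{sep} follows with $s=v=1$.
\end{remark}

\begin{remark}
Two questions remain open.
\begin{itemize}
\item Theorem~\ref{main} preserves the exponent $s$, but its proof changes the
power of the logarithm by a bounded amount. Is there a potential-theoretic
description of $\JP(s,v)$, for fixed $v$, that is valid for all compact sets?
Theorem~\ref{converse} gives one under $\HCP$.
\item Proposition~\ref{qual} characterizes the inclusion
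$\cA(E)_{|E}\subset s(E)$ for all infinite compact sets. When does equality hold
for a set with isolated points?
\end{itemize}
\end{remark}

\end{document}
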